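\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\d}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hh}{\mathbf h}
\newcommand{\meas}[1]{\left\llbracket #1\right\rrbracket}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
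\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sequential ionization for the XFEL Schr\"odinger equation]{Beyond Time Averaging for the XFEL Schr\"odinger Equation: Derivation of the Rate Equations for Sequential Ionization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the $N$ electrons of an atom or molecule, with exact Coulomb forces, in a monochromatic field of small amplitude $\eps$. We prove that over times of order $\eps^{-2}$ the system loses its electrons through a Markov cascade. The state of the residual ion converges to the solution of rate equations with golden rule coefficients, of the type used to model X-ray Free Electron Laser (XFEL) experiments. We also find the asymptotic form of the full wave function. The field is deterministic, all ionization channels are kept, and the convergence holds in $L^1$ with respect to the frequency. For two-electron atoms the result is unconditional and covers all frequency ranges. In general we take the frequency above an explicit bound. We also assume that ionic eigenvalues lying exactly at a threshold, if there are any, have finite multiplicity and eigenfunctions with some power decay.
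\end{abstract}
\maketitle

\section{Introduction and Statement of the Main Results}\label{sect:first}

We are concerned with the many-electron Schr\"odinger equation
\begin{equation}\label{eq:xfel}
i\d_t\Psi=\sum_{j=1}^N\Big((i\nabla_j-A(t))^2+V(x_j)\Big)\Psi+\sum_{i<j}\frac{1}{|x_i-x_j|}\Psi,
\end{equation}
where $N\geq2$ and
\[
V(x)=-\sum_l\frac{Z_l}{|x-q_l|},\qquad A(t)=\eps\Re\big(\vec e\,e^{-i\omega t}\big).
\]
The unknown takes values in $\cH_N:=\bigwedge^NL^2(\R^3;\C^2)$. There are finitely many nuclei, fixed at the points $q_l$, with charges $Z_l>0$ and total charge $Z$. The polarization $\vec e\in\C^3$ is arbitrary.

Since $A$ does not depend on $x$, a translation by $b(t)$, with $b'=2A$, and a change of phase remove the field and make the nuclei oscillate instead. Antonelli, Athanassoulis, Hajaiej and Markowich \cite{AAHM} studied a mean field, single particle equation of this kind as a model for XFEL. They proved that on bounded time intervals, as $\omega\to\infty$, the oscillating Coulomb potential can be replaced by its time average; see also \cite{AAHuM,Fe}. For a field of constant amplitude the averaged equation conserves the energy, and its bound states live forever. It therefore misses the main effect of an XFEL on an atom, which is to remove the electrons by successive absorptions of photons \cite{Yo}. In physics this process is described by \emph{rate equations} for the populations of the ionic states \cite{RS,SS}.

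Our aim is to derive these equations from \eqref{eq:xfel}. At X-ray frequencies the displacement $b$ is much smaller than an atom. Accordingly we keep $\omega$ fixed, let $\eps\to0$, and look at times $t=\tau/\eps^2$.

Let $H_M$ be the Hamiltonian of \eqref{eq:xfel} on $\cH_M$, with $M$ electrons and $A=0$. We set $H_0=0$ on $\cH_0=\C$. The initial datum will be a normalized eigenvector $\phi_0$ of $H_N$ for an isolated eigenvalue $E_0$, for instance the ground state. A \emph{level} is either the pair $\alpha_0=(N,E_0)$ or a pair $\alpha=(M_\alpha,E_\alpha)$ with $M_\alpha<N$ and $E_\alpha$ an eigenvalue of $H_{M_\alpha}$, embedded or not. We denote the eigenspace by $\cE_\alpha$ and assume the following.
\begin{itemize}
\item[(T)] For each level $\alpha$ the space $\cE_\alpha$ is finite dimensional, and there is $\gamma>0$ such that $|x|^\gamma\phi\in L^2$ for all $\phi\in\cE_\alpha$.
\end{itemize}
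This is known to be true whenever $E_\alpha$ is not a threshold, that is, not an eigenvalue of a system with fewer electrons (of any symmetry type) \cite{PSS,FH}. Thus (T) only concerns exact coincidences between energies of different ions.

Let $\cS_m$ be the space of antisymmetric functions in $L^2(S^{3m-1};\C^{2^m})$. In Section \ref{sub:scatt} we define, for almost every $\omega$, the photoionization amplitudes
\[
J_{\beta\alpha}:\cE_\alpha\to\cE_\beta\otimes\cS_m,\qquad m=M_\alpha-M_\beta\geq1,
\]
and the second order effective Hamiltonians $\Lambda_\alpha$ on $\cE_\alpha$. The number $\|J_{\beta\alpha}\phi\|^2$ is the golden rule rate at which an ion in the state $\phi$ absorbs a photon, emits $m$ electrons and is left in the level $\beta$. The rate equations, for matrices $\varrho_\beta\geq0$ on $\cE_\beta$, are
\begin{equation}\label{eq:rate}
\left\{\begin{array}{l}
\displaystyle\d_\tau\varrho_\beta=-i(\Lambda_\beta\varrho_\beta-\varrho_\beta\Lambda_\beta^*)+\sum_{M_\alpha>M_\beta}\Tr_{\cS_m}\big(J_{\beta\alpha}\varrho_\alpha J_{\beta\alpha}^*\big)\\
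\varrho_{\alpha_0}(0)=|\phi_0\rangle\langle\phi_0|,\qquad\varrho_\beta(0)=0\ \text{ for }\beta\neq\alpha_0.
\end{array}\right.
\end{equation}
If every $J_{\beta\alpha}^*J_{\beta\alpha}$ is a scalar $\Gamma_{\alpha\to\beta}$, as happens when the only degeneracy is that of spin, the populations $p_\beta=\Tr\varrho_\beta$ solve the familiar system
\[
\d_\tau p_\beta=\sum_\alpha\big(\Gamma_{\alpha\to\beta}\,p_\alpha-\Gamma_{\beta\to\alpha}\,p_\beta\big).
\]

To compare \eqref{eq:rate} with \eqref{eq:xfel}, fix radii $\ell_\eps\to\infty$ with $\eps^2\ell_\eps\to0$. Let $1_M$ be the indicator function of the configurations in which $|x_j|<\ell_\eps$ exactly for $j\leq M$. The state of the ion is described, as in \cite{Le}, by the operators
\[
\varrho^\eps_M(t):=\binom NM\Tr_{M+1,\dots,N}\,|1_M\Psi(t)\rangle\langle1_M\Psi(t)|,\qquad0\leq M\leq N.
\]
The trace of $\varrho^\eps_M$ is the probability that $M$ electrons remain. Finally we put $\omega_*:=|\inf\spec H_{N-2}|$. Our main result reads as follows.

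\begin{theorem}\label{thm:main}
Assume \textup{(T)}, and let $\Psi$ solve \eqref{eq:xfel} with $\Psi(0)=\phi_0$. For almost every $\omega>\omega_*$ let $(\varrho_\alpha)$ be the solution of \eqref{eq:rate}, which has total trace one (see Theorem \ref{thm:limit}). Then, for every $\tau>0$, every compact interval $I\subset(\omega_*,\infty)$ and $0\leq M\leq N$,
\[
\int_I\Big\|\varrho^\eps_M(\tau/\eps^2)-\sum_{M_\alpha=M}\varrho_\alpha(\tau)\Big\|_1d\omega\to0\qquad\text{as }\eps\to0,
\]
where $\|\cdot\|_1$ is the trace norm.
\end{theorem}

\begin{remark}
We prove more: Theorem \ref{thm:wave} approximates $\Psi$ itself in $L^2$, photoelectrons included. Shake-off and Auger decay are instantaneous on our time scale, and are contained in the amplitudes with $m\geq2$.

There are two limitations. We do not prove convergence at each fixed $\omega$, although the interval $I$ may be arbitrarily short. Moreover we do not prove \textup{(T)}, so that for $N\geq3$ the Theorem is conditional. Results of the type \textup{(T)} at two-cluster thresholds can be found in \cite{SkW}.
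\end{remark}

For a two-electron atom, $\omega_*=0$ and (T) follows from the explicit spectral theory of hydrogen. Solving \eqref{eq:rate} we obtain an unconditional statement, which covers the sequential double ionization of helium.

\begin{corollary}
Let $N=2$, let there be one nucleus, with $Z>1$, and let $\phi_0$ be the ground state. Put $\Gamma=\sum_\beta\|J_{\beta\alpha_0}\phi_0\|^2$. Then, in $L^1_{\rm loc}((0,\infty),d\omega)$,
\begin{gather*}
\Tr\varrho^\eps_2(\tau/\eps^2)\to e^{-\Gamma\tau},\\
\Tr\varrho^\eps_1(\tau/\eps^2)\to\sum_{M_\beta=1}\int_0^\tau e^{-\Gamma s}\big\|e^{-i(\tau-s)\Lambda_\beta}J_{\beta\alpha_0}\phi_0\big\|^2ds.
\end{gather*}
\end{corollary}

The decay of a bound state in a weak periodic field has been studied in \cite{Ya,SoW} for one particle and in \cite{GGS,MS} for many. See also \cite{CLST} for strong fields, \cite{GZ} for the photoeffect with a quantized field, and \cite{Sk} for recent work on time-periodic many-body scattering. These papers do not follow an ion, once it has been created, through further ionizations. Markov equations are classically derived in the weak coupling limit of a small system coupled to a given reservoir \cite{Da}, and Theorem \ref{thm:wave} is in the spirit of the extended limit of \cite{DDR}. Here, however, the reservoir consists of the emitted electrons. They are indistinguishable from the bound ones, and their Coulomb interaction has an effect of order one over times $\eps^{-2}$. To our knowledge \eqref{eq:rate} has not been derived before, even for helium.

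In Section \ref{sect:prel} we prove a resolvent bound for the Floquet operator and recall asymptotic completeness for $H_M$. In Section \ref{sect:limit} we construct the limit dynamics and the associated wave functions. Section \ref{sect:conv} contains the proof of Theorem \ref{thm:main}.

The main difficulty is that errors of size $\eps$ act for a time $\eps^{-2}$, so they must be shown to add up orthogonally. We obtain this by averaging over $\omega$: a complex frequency damps every component in which photons have been absorbed. The idea is a version of spectral averaging \cite{SiW,CH}, and it allows us to treat one ionization. The electrons emitted earlier are spread over distances $\eps^{-2}$, so their interaction with the rest of the system is $O(\eps^2)$ in norm, wherever the other electrons are. This permits an induction on the number of bound electrons.

\section{Preliminary results and notations}\label{sect:prel}

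Throughout, $0<\eps\leq1$ and $T:=\eps^{-2}$. Scalar products are linear in the second argument. With $\mathcal A$ the antisymmetrizer, the wedge product of functions of $M$ and $m$ electrons is $\phi\wedge G:=\binom{M+m}{m}^{1/2}\mathcal A(\phi\otimes G)$; it is associative. For a family of vectors $u=u_\eps(\omega)$ we write
\[
\meas{u}_I:=\limsup_{\eps\to0}\int_I\min(1,\|u_\eps(\omega)\|)\,d\omega.
\]
This quantity is subadditive, and it vanishes exactly when $u_\eps\to0$ in measure on $I$. If $\meas{u^l}_I\to0$ as $l\to\infty$, the same is true of $C(\omega)u^l$ for any measurable, almost everywhere finite $C$.

We drop from \eqref{eq:xfel} the scalar term $N|A|^2$, which only affects the phase of $\Psi$. The Hamiltonian for $M$ electrons becomes $H_M+\eps W(\omega t)$, where
\[
W(\theta)=e^{-i\theta}D+e^{i\theta}D^*,\qquad D=-i\vec e\cdot\sum_j\nabla_j.
\]
Let $U(t,s)$ be its propagator. On $L^2(\T;\cH_M)$, with the normalized measure on $\T=\R/2\pi\mathbb Z$, we consider the Floquet operator
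\[
K=K_\omega:=H_M-\omega n+\eps W,\qquad n:=i\d_\theta.
\]
It is essentially self-adjoint on $D(H_M)\cap D(n)$ and, regarding $\phi\in\cH_M$ as a constant function of $\theta$, we have \cite{How,Ya}
\begin{equation}\label{eq:howland}
(e^{-itK}\phi)(\omega t')=U(t',t'-t)\phi.
\end{equation}
The operator $n$ counts absorbed photons. We let $P_0$ and $P_-$ be the projections onto $n=0$ and $n<0$. If $P_0y=0$ we put $\|y\|_*:=\||n|^{-1/2}y\|$.

The closure of the point spectrum of $H_M$ is a countable subset of $(-\infty,0]$ \cite{PSS,FH}. By the HVZ theorem, the essential spectrum begins at $\inf\spec H_{M-1}$. Hence, for a level $\alpha=(M,E)$ and $\omega>\omega_*$, the number $E-\omega$ lies below the essential spectrum of $H_M$. Let $\cO_\alpha$ be the set of $\omega>\omega_*$ such that $E+k\omega$ is outside the closure of the point spectrum for all integers $k\neq0$. It is open, its complement in $(\omega_*,\infty)$ is countable, and
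\begin{equation}\label{eq:gap}
E-k\omega\notin\spec H_M\qquad\text{for }\omega\in\cO_\alpha,\ k\geq1.
\end{equation}
For a complex frequency $\zeta=\omega+i\eta$ we write $R_{\zeta,\delta}:=(K_\zeta-E-i\delta)^{-1}$.

\begin{lemma}\label{lemma:aver}
Let $I\subset\cO_\alpha$ be a compact interval. There are $C,\eta_0>0$ with the following properties. For $\omega\in I$, $0\leq\eta\leq\eta_0$ and $\eps^2\leq\delta\leq1$ the operator $R_{\zeta,\delta}$ exists, it is analytic in $\zeta$ when $\eta>0$, and
\begin{equation}\label{eq:point}
\|R_{\zeta,\delta}\|\leq3/\delta,\qquad\|P_-R_{\zeta,\delta}y\|\leq C\eps\|R_{\zeta,\delta}y\|\quad\text{if }P_-y=0.
\end{equation}
Moreover, if $P_0y=0$,
\begin{equation}\label{eq:aver}
\int_I\Big(\delta\|R_{\omega+i\eta,\delta}y\|^2+\eta\||n|^{1/2}R_{\omega+i\eta,\delta}y\|^2\Big)d\omega\leq C\|y\|_*^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $I'\subset\cO_\alpha$ be a compact interval containing $I$ in its interior. Take $\omega\in I'$ and $\eta>0$, and write $H=H_M$. The operator $H-\zeta n$ is normal on $D(H)\cap D(n)$, and $W$ is infinitesimally bounded with respect to it. So $K_\zeta$ is an analytic family of closed operators, with $K_\zeta^*=K_{\bar\zeta}$.

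Suppose $(K_\zeta-E-i\delta)u=y$, and let $B=(1+|H|+|n|)^{1/2}$. By \eqref{eq:gap} we have $|H-E-\omega n|\geq cB^2$ on the range of $P_-$. Since $B^{-1}W$ is bounded, applying $P_-$ to the equation gives
\begin{equation}\label{eq:neg}
\||n|^{1/2}P_-u\|\leq C_0\big(\|P_-y\|_*+\eps\|u\|\big).
\end{equation}
On the other hand
\[
\Im\langle y,u\rangle=\delta\|u\|^2+\eta\||n|^{1/2}u\|^2-2\eta\||n|^{1/2}P_-u\|^2.
\]
Choose $\eta_0$ so that $32C_0^2\eta_0\leq1$. For $\eta\leq4\eta_0$ and $\delta\geq\eps^2$ we obtain
\begin{equation}\label{eq:harm}
f(\zeta):=\Im\langle y,u\rangle+\tfrac12\|P_-y\|_*^2\geq\tfrac\delta2\|u\|^2+\eta\||n|^{1/2}u\|^2.
\end{equation}
It follows that $\|u\|\leq3\|y\|/\delta$. The same argument applies to the adjoint. Thus the resolvent exists and, by \eqref{eq:neg}, it satisfies \eqref{eq:point}.

Now fix $y$ with $P_0y=0$. The function $f$ is harmonic and nonnegative in the rectangle with sides $I'$ and $(0,4\eta_0)$. By \eqref{eq:harm},
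\[
f\leq\|y\|_*(f/\eta)^{1/2}+\tfrac12\|y\|_*^2,\qquad\text{hence}\qquad f\leq(1+\eta^{-1})\|y\|_*^2.
\]
Given $0<\eta\leq\eta_0$ and $\omega_0\in I$, we represent $f(\omega_0+2i\eta_0)$ by Poisson's formula in the rectangle with sides $I'$ and $(\eta,3\eta_0)$. The Poisson kernel is bounded below on $I+i\eta$, uniformly in $\eta$. Therefore
\[
\int_If(\omega+i\eta)\,d\omega\leq Cf(\omega_0+2i\eta_0)\leq C\|y\|_*^2,
\]
which gives \eqref{eq:aver}. As $\eta\to0$, the resolvents are uniformly bounded and $K_\zeta\to K_\omega$ on a core. So they converge strongly, and the case $\eta=0$ follows.
\end{proof}

We shall abbreviate $R:=R_{\omega,\eps^2}$. By self-adjointness $\|\eps^2R\|\leq1$. The next statement allows $y$ to depend on $\omega$.

\begin{corollary}\label{cor:aver}
Let $I,I'$ be as above, let $r\geq1$, and suppose $P_0y(\omega)=0$ on $I'$. Then
\[
\eps\|Ry\|_{L^2(I)}\leq C\sqrt r\,N_r(y),\qquad N_r(y)^2:=\int_{I'}\big(\|y\|_*^2+r^{-2}\|\d_\omega y\|_*^2\big)d\omega.
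\]
\end{corollary}
\begin{proof}
Multiply $y$ by a cutoff supported in $I'$ and equal to one on $I$, and write the result as $\int e^{i\omega s}\hat y(s)\,ds$. By \eqref{eq:aver} and Minkowski's inequality, the left hand side is at most $C\int\|\hat y(s)\|_*ds$. Now use the Cauchy--Schwarz inequality with the weight $1+s^2/r^2$, and Plancherel's theorem.
\end{proof}

Next we consider $m$ electrons, with coordinates $y=(y_\mu)\in\R^d$, $d=3m$, which are far from an ion in a level $\beta$. We set
\[
v_\beta(y):=-\sum_\mu\frac{Z-M_\beta}{|y_\mu|}+\sum_{\mu<\nu}\frac1{|y_\mu-y_\nu|},\qquad h_\beta:=-\Delta_y+v_\beta.
\]
We say that $G(y)$ has \emph{size $\mathsf s$ at scale $r$} if it is supported where $|y|\leq Cr$, $|y_\mu|\geq r/C$ and $|y_\mu-y_\nu|\geq r/C$, and if $G$ and its first two derivatives are bounded by $C\mathsf s\,r^{-d/2}$. In particular $\|G\|\leq C\mathsf s$. The field makes far electrons oscillate, so we put
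\[
G^\sharp(\theta,y):=G\big(y_1-b(\theta),\dots,y_m-b(\theta)\big),\qquad b(\theta)=2\eps\omega^{-1}\Re(i\vec e\,e^{-i\theta}).
\]

\begin{lemma}\label{lemma:far}
Let $G$ have size $\mathsf s$ at a large scale $r$, and let $\Phi\in D(K)$ be a function of $M_\beta$ electrons. Then
\[
K(\Phi\wedge G^\sharp)=K\Phi\wedge G^\sharp+\Phi\wedge(h_\beta G)^\sharp+\cQ(\Phi,G)+O(\eps\mathsf s\,r^{-1}\|\Phi\|).
\]
Here $\cQ$ is bilinear, it does not act on the variable $\theta$, and
\begin{equation}\label{eq:Q}
\|\cQ(\Phi,G)\|\leq C\mathsf s\,r^{-1}\big\|\min(1,\langle x\rangle/r)\,\Phi\big\|.
\end{equation}
\end{lemma}
\begin{proof}
The term $-i\omega\d_\theta G^\sharp$ cancels $\eps WG^\sharp$. Let
\[
\mathcal V(x,y)=\sum_\mu V(y_\mu)+\sum_{j,\mu}|x_j-y_\mu|^{-1}+\sum_{\mu<\nu}|y_\mu-y_\nu|^{-1}.
\]
Before antisymmetrization, the remainder is $\mathcal V\,\Phi\otimes G^\sharp-\Phi\otimes(v_\beta G)^\sharp$. We define $\cQ$ by omitting the signs $\sharp$.

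The function $|y_\mu-x_j|^{-2}$ is integrable over $|y_\mu|\leq Cr$, with integral $O(r)$ uniformly in $x_j$. Hence $\|\mathcal V(x,\cdot)G\|\leq C\mathsf s/r$ for every $x$. For $\langle x\rangle\ll r$ we have $|\mathcal V-v_\beta|\leq C\langle x\rangle r^{-2}$ on the support of $G$. This proves \eqref{eq:Q}. The error made in omitting $\sharp$ is bounded in the same way, because $|G^\sharp-G|\leq C\eps\mathsf s\,r^{-d/2}$.
\end{proof}

Outgoing electrons are described by Dollard's dynamics, which we use in the form
\[
X_tg(y):=(2it)^{-d/2}\exp\Big(\frac{i|y|^2}{4t}-\frac i2v_\beta\Big(\frac y{2t}\Big)\log t\Big)\,g\Big(\frac y{2t}\Big).
\]

\begin{lemma}\label{lemma:stat}
Let $g$ be smooth, with compact support in $\{p:p_\mu\neq0,\ p_\mu\neq p_\nu\text{ for }\mu\neq\nu\}$. Let $\chi$ range over a bounded set of smooth functions supported in $[\frac14,2]$, and $\lambda$ over a compact subset of $\R$. For large $r$ put
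\[
F=\int\chi(t/r)e^{i\lambda t}X_tg\,dt,\qquad S=\int\chi(t/r)e^{i\lambda t}(h_\beta-i\d_t)X_tg\,dt.
\]
At scale $r$, the functions $F$ and $r^{-1}\d_\lambda F$ have size $\sqrt r$, while $S$ and $r^{-1}\d_\lambda S$ have size $r^{-1}$. Up to an error $O(r^{-1/2}\log^4r)$ in $L^2$,
\begin{equation}\label{eq:stat}
F(y)=e^{i\pi(1-d)/4}\sqrt\pi\,\kappa^{\frac{d-2}2}g(\kappa\xi)\,\frac{\chi(t_*/r)}{(2\kappa|y|^{d-1})^{1/2}}\exp\Big(i\kappa|y|-i\frac{v_\beta(\xi)}{2\kappa}\log t_*\Big),
\end{equation}
where $\kappa=\sqrt\lambda$, $\xi=y/|y|$ and $t_*=|y|/2\kappa$. For $\lambda\leq0$ the right hand side is replaced by zero.
\end{lemma}
\begin{proof}
Rescale $t$ and $y$ by $r$. Then $F$ is $r^{1-d/2}$ times an oscillatory integral in $t$ with phase $r(\lambda t+|y|^2/4t)$. The amplitude is bounded and its $k$-th derivatives are $O(\log^kr)$. On the support, the second derivative of $\lambda t+|y|^2/4t$ is bounded below. The method of stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Hor} gives \eqref{eq:stat}, with a pointwise error $O(r^{-(d+1)/2}\log^4r)$. Applying $\nabla_y$ or $r^{-1}\d_\lambda$ before rescaling produces integrals of the same kind. Finally, $(h_\beta-i\d_t)X_tg$ is obtained from $X_tg$ by applying $-(2t)^{-2}\Delta_p$ to $e^{-\frac i2v_\beta(p)\log t}g(p)$. This gains a factor $r^{-2}\log^2r$.
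\end{proof}

\subsection{Review of Coulomb scattering theory and definition of the rates}\label{sub:scatt}
We need asymptotic completeness for the time-independent operators $H_M$. Two or more electrons have no bound state on their own. So the scattering channels consist of an ion and free electrons, and on antisymmetric functions the theorem takes the following form.

\begin{theorem}[Derezi\'nski \cite{De}; see also {\cite[Chapter 6]{DG}}]\label{thm:AC}
For each level $\beta$ with $m=M-M_\beta\geq1$, the limit
\[
\Omega_\beta(\phi\otimes g)=\lim_{t\to+\infty}e^{it(H_M-E_\beta)}\,\phi\wedge X_tg
\]
defines an isometry from $\cE_\beta\otimes\cH_m$ into $\cH_M$, and $H_M\Omega_\beta=\Omega_\beta(E_\beta+|p|^2)$. The ranges of the $\Omega_\beta$ are mutually orthogonal, and their sum is the orthogonal complement of the eigenvectors of $H_M$.
\end{theorem}

Let $\alpha=(M,E)$ and $\kappa^2=E+\omega-E_\beta$. For $\phi\in\cE_\alpha$ and $\xi\in S^{d-1}$ we define
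\begin{equation}\label{eq:J}
(J_{\beta\alpha}\phi)(\xi):=e^{-i\pi(d+1)/4}\sqrt\pi\,\kappa^{\frac{d-2}2}\,(\Omega_\beta^*D\phi)(\kappa\xi),
\end{equation}
and $J_{\beta\alpha}:=0$ if $\kappa^2\leq0$. With $\Pi$ the projection onto $\cE_\alpha$, we also set
\[
\Lambda_\alpha:=-\Pi\Big(D^*(H_M-E-\omega-i0)^{-1}D+D(H_M-E+\omega)^{-1}D^*\Big)\Pi.
\]
Both definitions make sense for almost every $\omega>\omega_*$. For the first we use Fubini's theorem, and for the second the existence of boundary values of Stieltjes transforms. In polar coordinates we see that $\frac1{2\pi}\sum_\beta\|J_{\beta\alpha}\phi\|^2$ is the spectral density of $D\phi$ at $E+\omega$. Consequently
\begin{equation}\label{eq:optical}
i(\Lambda_\alpha-\Lambda_\alpha^*)=\sum_\beta J_{\beta\alpha}^*J_{\beta\alpha}\qquad\text{for almost every }\omega.
\end{equation}

\section{The Limit Dynamics and its Well-Posedness}\label{sect:limit}

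In this Section we solve \eqref{eq:rate} by recording when, and in which directions, the electrons are emitted. We then turn such records into wave functions.

\begin{definition}
A \emph{history} of length $k\geq0$ is a sequence of levels $\hh=(\beta_0,\dots,\beta_k)$ with strictly decreasing numbers of electrons. We put
\begin{gather*}
m_i=M_{\beta_{i-1}}-M_{\beta_i},\qquad\kappa_i^2=E_{\beta_{i-1}}+\omega-E_{\beta_i},\\
\cL_\hh(\tau)=L^2\big(\{s_1<\dots<s_k<\tau\};\cS_{m_k}\otimes\dots\otimes\cS_{m_1}\big),\qquad\cK_\hh(\tau)=\cE_{\beta_k}\otimes\cL_\hh(\tau).
\end{gather*}
\end{definition}

Statements about $\hh$ refer to the frequencies for which all $\kappa_i^2$ are positive. At the other frequencies its amplitudes are taken to be zero.

For $\phi\in\cE_\alpha$ and $s\leq\tau$, let $\cU_\alpha(\tau,s)\phi\in\bigoplus_{\beta_0=\alpha}\cK_\hh(\tau)$ have the components
\[
1_{\{s<s_1\}}\,e^{-i(\tau-s_k)\Lambda_{\beta_k}}J_{\beta_k\beta_{k-1}}\cdots e^{-i(s_2-s_1)\Lambda_{\beta_1}}J_{\beta_1\alpha}\,e^{-i(s_1-s)\Lambda_\alpha}\phi.
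\]
For $k=0$ this means $e^{-i(\tau-s)\Lambda_\alpha}\phi$. Isolating the first emission, we get
\begin{equation}\label{eq:first}
\cU_\alpha(\tau,s)\phi=e^{-i(\tau-s)\Lambda_\alpha}\phi\oplus\bigoplus_\beta1_{\{s<s_1<\tau\}}\,\cU_\beta(\tau,s_1)J_{\beta\alpha}e^{-i(s_1-s)\Lambda_\alpha}\phi.
\end{equation}
If $\hh$ ends at $\alpha$ and $a\in\cK_\hh(s)$, we define $\cU(\tau,s)a$ by applying $\cU_\alpha(\tau,s)$ to the factor $\cE_\alpha$ and concatenating the histories. Finally, $a_\hh(\tau)$ denotes the components of $\cU_{\alpha_0}(\tau,0)\phi_0$.

\begin{theorem}\label{thm:limit}
For almost every $\omega>\omega_*$, the operators $\cU_\alpha(\tau,s)$ are isometries, strongly continuous in $s$. The matrices
\begin{equation}\label{eq:rho}
\varrho_\beta(\tau)=\sum_{\hh=(\alpha_0,\dots,\beta)}\Tr_{\cL_\hh(\tau)}|a_\hh(\tau)\rangle\langle a_\hh(\tau)|
\end{equation}
form the unique nonnegative, absolutely continuous solution of \eqref{eq:rate}, and their traces add up to one.
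\end{theorem}
\begin{proof}
By \eqref{eq:optical},
\[
\d_\tau\|e^{-i\tau\Lambda_\alpha}\phi\|^2=-\sum_\beta\|J_{\beta\alpha}e^{-i\tau\Lambda_\alpha}\phi\|^2.
\]
The isometry then follows from \eqref{eq:first}, by induction on $M_\alpha$. Each component is continuous in $s$ and the norm is constant, which gives the strong continuity. Isolating the last emission in \eqref{eq:rho} yields Duhamel's formula for \eqref{eq:rate}. The sum over $\alpha$ in this formula is integrable in time, since its terms are nonnegative, $e^{-i\tau\Lambda_\beta}$ is invertible and $\Tr\varrho_\beta\leq1$. The solution is unique because the system is triangular in the number of electrons.
\end{proof}

Given $\hh$, we divide $m=\sum m_i$ electrons into blocks, $y=(y^k,\dots,y^1)$ with $y^i\in\R^{3m_i}$. We parametrize the blocks by their emission times $s_i$ and directions $\xi_i\in S^{3m_i-1}$:
\[
y^i=TY^i(\tau),\qquad Y^i(\tau):=2\kappa_i(\tau-s_i)\xi_i.
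\]
The Coulomb phase accumulated along these trajectories is
\begin{gather*}
\Theta:=\sum_i\frac{v_{\beta_i}(\xi_i)}{2\kappa_i}\log\big(T(\tau-s_i)\big)+\sum_{i<l}\Theta_{il},\\
\Theta_{il}:=\int_{s_l}^\tau\sum_{\mu,\nu}\Big(\frac1{|Y^i_\mu(\tau')-Y^l_\nu(\tau')|}-\frac1{|Y^i_\mu(\tau')|}\Big)d\tau'.
\end{gather*}
Here $\mu$ runs over the electrons of block $i$ and $\nu$ over those of block $l$. The phase is chosen so that $\d_\tau\Theta=v_{\beta_k}(Y(\tau))$ at fixed $(s,\xi)$.

With $\varphi(y):=\sum_i\kappa_i|y^i|$, we associate to $f\in\cL_\hh(\tau)$ the function
\[
F_\tau[f](y):=e^{i\varphi(y)-i\Theta}\prod_i\big(2\kappa_iT|y^i|^{3m_i-1}\big)^{-1/2}f(s,\xi),
\]
extended by zero. The map $F_\tau$ is an isometry. We then set
\[
\cF_\tau f:=\Big(\frac{m!}{m_1!\cdots m_k!}\Big)^{1/2}\mathcal AF_\tau[f],\qquad\cI_\tau(\phi\otimes f):=\phi\wedge\cF_\tau f.
\]
For $k=0$, $\cI_\tau$ is the inclusion. We always have $\|\cI_\tau\|\leq\sqrt{N!}$.

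We call $f$ \emph{regular} if it is smooth and compactly supported in the open set where $s_1<\dots<s_k<\tau$ and the $m$ vectors of $\R^3$ which make up $\xi_1,\dots,\xi_k$ are nonzero and pairwise non-collinear. Regular functions are dense, and $\Theta$ is smooth on their supports.

\begin{lemma}\label{lemma:wkb}
Fix $\omega$, and let $\hh,\hh'$ be histories starting at $\alpha_0$.
\begin{enumerate}
\item As $\eps\to0$, $\langle\cI_\tau a,\cI_\tau a'\rangle\to\delta_{\hh\hh'}\langle a,a'\rangle$ for $a\in\cK_\hh(\tau)$, $a'\in\cK_{\hh'}(\tau)$. If the two histories emit the same total number of electrons, the analogous statement holds for $\cF_\tau$.
\item Let $f\in\cL_\hh(\tau_0)$ be regular, and put $F(t)=\cF_{t/T}f$ for $\tau_0\leq t/T\leq\tau$. Then $F(t)$ has size $1$ at scale $T$, $\|\d_tF\|\leq CT^{-1}\log T$, and
\[
\Big\|\Big(i\d_t-h_{\beta_k}+\sum_i\kappa_i^2\Big)F\Big\|\leq CT^{-2}\log^2T.
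\]
\end{enumerate}
\end{lemma}
\begin{proof}
For regular $f$ we have $F_\tau[f]=T^{-3m/2}e^{i\varphi(y)}B(\tau,y/T)$. Here $B$ is bounded and has fixed compact support, away from all the Coulomb singularities. Its derivatives of order $j$ are $O(\log^jT)$. Moreover $|\nabla\varphi|^2=\sum\kappa_i^2$ and, by construction,
\[
\d_\tau B+2\nabla\varphi\cdot\nabla B+(\Delta\varphi)B+iv_{\beta_k}B=0.
\]
So the only term left in (2) is the one containing $T^{-2}\Delta B$.

In (1) we may assume that the amplitudes are regular. The product $\langle\cF_\tau f,\cF_\tau f'\rangle$ is a sum over permutations $\pi$ of integrals with phase $T(\varphi'\circ\pi-\varphi)$. The functions $\varphi$ and $\varphi'\circ\pi$ are homogeneous of degree one, and analytic on the connected set $\{Y_\mu\neq0\text{ for all }\mu\}$. If they are different, their gradients agree only on a null set. Removing a small neighbourhood of this set and integrating by parts, we see that the integral tends to zero.

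If they coincide, the two partitions into blocks are the same, and so are the corresponding $\kappa_i$. The supports can then meet only if the blocks are emitted in the same order. This forces $\hh=\hh'$, and $\pi$ must preserve each block. There are $m_1!\cdots m_k!$ such permutations, and together they contribute $\langle f,f'\rangle$.

The statement for $\cI_\tau$ follows. Indeed the remaining terms are those in which some electron belongs to the ion on one side and is at distance of order $T$ on the other, and they tend to zero.
\end{proof}

\section{Convergence Result}\label{sect:conv}

We shall deduce Theorem \ref{thm:main} from the following description of the wave function, in which $k(\hh)$ is the length of $\hh$.

\begin{theorem}\label{thm:wave}
Under the assumptions of Theorem \ref{thm:main}, let $t=\tau T$ and let $\mathfrak H$ be a finite set of histories starting at $\alpha_0$. Then, in measure on $I$ as $\eps\to0$,
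\[
\Big\|\Psi(t)-\sum_{\hh\in\mathfrak H}e^{-i(E_0+k(\hh)\omega)t}\,\cI_\tau a_\hh(\tau)\Big\|^2\to1-\sum_{\hh\in\mathfrak H}\|a_\hh(\tau)\|^2.
\]
The right hand side tends to zero as $\mathfrak H$ increases to the set of all such histories.
\end{theorem}

The key step is to describe a single ionization of an isolated ion. Fix a smooth nonincreasing function $\vartheta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\varpi_\sigma(u)=-\sigma^{-1}\vartheta'(u/\sigma)$; this is a probability density on $[\sigma,2\sigma]$.

Let $\alpha=(M,E)$ be a level, and let $\tilde J_\beta(\omega):\cE_\alpha\to\cE_\beta\otimes\cS_m$ be finitely many operators. Using the histories $(\alpha,\beta)$, we define the wave emitted between $\sigma$ and $2\sigma$ units of time ago:
\[
\cG\phi:=e^{-i\theta}\sum_\beta\cI_0\big[\varpi_\sigma(-s_1)\tilde J_\beta\phi\big].
\]
For $\phi\in\cE_\alpha$ we write $c(\tau):=e^{-i\tau\Lambda_\alpha}\phi$. We let $\cY$ be the solution of
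\begin{equation}\label{eq:Y}
(i\d_t-K+E)\cY=-i\eps^2\,\cG c(t/T),\qquad\cY(0)=\phi.
\end{equation}
The source term removes the predicted outgoing wave. The next Lemma says that only the decaying bound state is left.

\begin{lemma}\label{lemma:main}
Let $I\subset\cO_\alpha$ be a compact interval. There is a sequence $(\sigma_l,\tilde J^l)$, with $\sigma_l\to0$ and $\sum_\beta\int_I\|\tilde J^l_\beta-J_{\beta\alpha}\|^2d\omega\to0$, such that the corresponding solutions of \eqref{eq:Y} satisfy
\[
\lim_{l\to\infty}\meas{\sup_{0\leq t\leq\tau T}\|\cY^l(t)-c(t/T)\|}_I=0
\]
for all $\phi\in\cE_\alpha$ and $\tau>0$.
\end{lemma}
\begin{proof}
The case $M=0$ is trivial. Otherwise we make the following construction for $\phi$ in a basis of $\cE_\alpha$, and extend it linearly. We write $H=H_M$ and $\Lambda=\Lambda_\alpha$.

\smallskip\noindent\emph{Step 1: an approximate eigenfunction.}
Split $D\phi=g_p+g_c$ into its pure point and continuous parts with respect to $H$, and fix $\varsigma>0$. By Theorem \ref{thm:AC} there is a finite family of triples $(\beta,\phi',g)$, with $\phi'\in\cE_\beta$ and $g$ antisymmetric and as in Lemma \ref{lemma:stat}, such that
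\begin{equation}\label{eq:approx}
\Big\|g_c-\sum\Omega_\beta(\phi'\otimes g)\Big\|\leq\varsigma.
\end{equation}
Sums without an index run over this family. We define $\tilde J_\beta\phi$ by \eqref{eq:J}, replacing $\Omega_\beta^*D\phi$ with the sum of the terms $\phi'\otimes g$ which belong to $\beta$. Then
\[
\sum_\beta\int_I\|(\tilde J_\beta-J_{\beta\alpha})\phi\|^2d\omega\leq2\pi\varsigma^2.
\]

Up to a set of arbitrarily small measure, $I$ is a finite union of compact intervals which lie in $\cO_\beta$ for all the $\beta$ of the family. We work on these intervals. Unless we say otherwise, constants may depend on them and on the family, but not on $\eps$, on $\sigma<1$, or on the large number $L$ introduced now.

Choose scales $L=r_0<r_1<\dots<r_{j_*}=\sigma T$ with $2\leq r_j/r_{j-1}\leq4$. The wave near the ion is described by
\begin{gather*}
w_-=-(H-E+\omega)^{-1}D^*\phi,\\
w_+=-(H-E-\omega)^{-1}g_p-i\int_0^\infty\vartheta(t/L)e^{-it(H-E-\omega)}g_c\,dt.
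\end{gather*}
An integration by parts gives
\[
(H-E-\omega)w_+=-D\phi-\tilde G,\qquad\tilde G:=\int L^{-1}\vartheta'(t/L)e^{-it(H-E-\omega)}g_c\,dt.
\]
For each triple let $\lambda=E+\omega-E_\beta$ and $\chi_j(t)=\vartheta(t/r_j)-\vartheta(t/r_{j-1})$. Put
\begin{gather*}
F_j=-i\int\chi_je^{i\lambda t}X_tg\,dt,\qquad G_j=\int r_j^{-1}\vartheta'(t/r_j)e^{i\lambda t}X_tg\,dt,\\
S_j=-i\int\chi_je^{i\lambda t}(h_\beta-i\d_t)X_tg\,dt,
\end{gather*}
so that $(h_\beta-\lambda)F_j=G_{j-1}-G_j+S_j$. By Lemma \ref{lemma:stat}, $F_j$, $G_j$ and $S_j$ have sizes $r_j^{1/2}$, $r_j^{-1/2}$ and $r_j^{-1}$ at scale $r_j$. The same holds after applying $r_j^{-1}\d_\omega$.

While the emitted electrons cross the distance $r_j$, the field already acts on the new ion. We take this into account by dressing $\phi'$. With $\delta=1/r_j\geq\eps^2$, and with the resolvent of the level $\beta$, let
\[
\Phi_j:=-i\delta R_{\omega+i\delta,\delta}\,\phi'=\phi'+\Xi_j,\qquad\Xi_j=-\eps R_{\omega+i\delta,\delta}W\phi'.
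\]
Since $K_{\omega+i\delta}=K_\omega-i\delta n$ and $n\phi'=0$, we have
\begin{equation}\label{eq:dress}
(K-E_\beta)\Phi_j=ir_j^{-1}(n+1)\Xi_j.
\end{equation}
By \eqref{eq:point},
\begin{equation}\label{eq:dress1}
\|\Phi_j\|+\|\Xi_j\|\leq C,\qquad\|P_-\Phi_j\|=\|P_-\Xi_j\|\leq C\eps.
\end{equation}
Next we apply \eqref{eq:aver} to $y=W\phi'$, for $\delta/2\leq\eta\leq3\delta/2$, and use Cauchy's formula on discs of radius $\delta/2$. On slightly larger intervals of frequencies this gives
\begin{equation}\label{eq:dress2}
\|\langle n\rangle^{1/2}\Xi_j\|_{L^2_\omega}+r_j^{-1}\|\langle n\rangle^{1/2}\d_\omega\Xi_j\|_{L^2_\omega}\leq C\eps\sqrt{r_j}.
\end{equation}

Our approximate eigenfunction is
\[
\psi(\phi):=\phi+\eps e^{i\theta}w_-+\eps e^{-i\theta}\Big(w_++\sum\sum_{j=1}^{j_*}\Phi_j\wedge F_j^\sharp\Big).
\]
Since $\eps\sum_j\sqrt{r_j}\leq C\sqrt\sigma$, it satisfies
\begin{equation}\label{eq:close}
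\limsup_{\eps\to0}\|\psi(\phi)-\phi\|\leq C\sqrt\sigma.
\end{equation}

\smallskip\noindent\emph{Step 2: the error.}
We compute $(K-E)\psi$ by means of Lemma \ref{lemma:far} and \eqref{eq:dress}. The terms $\phi'\wedge(G_{j-1}-G_j)$ telescope, and we obtain
\begin{equation}\label{eq:four}
\begin{split}
(K-E)\psi={}&\eps^2W(e^{i\theta}w_-+e^{-i\theta}w_+)+\eps e^{-i\theta}\Big(\sum\phi'\wedge G_0-\tilde G\Big)\\
&-\eps e^{-i\theta}\sum\phi'\wedge G_{j_*}+\eps\sum\sum_j(\rho_j'+\rho_j''+\rho_j''')\\
=:{}&I_1+I_2+I_3+I_4,
\end{split}
\end{equation}
where
\begin{gather*}
\rho_j'=ir_j^{-1}\,n\big(e^{-i\theta}\Xi_j\wedge F_j^\sharp\big),\\
\rho_j''=e^{-i\theta}\big(\Xi_j\wedge(G_{j-1}-G_j)+\Phi_j\wedge S_j+\cQ(\Phi_j,F_j)\big),
\end{gather*}
and $\|\rho_j'''\|\leq C\eps r_j^{-1/2}$. The term $\rho_j'''$ collects the remainder in Lemma \ref{lemma:far}, the effect of omitting $\sharp$ in $\rho''_j$ and in the telescoping terms, and the term containing $r_j^{-1}\Xi_j\wedge nF_j^\sharp$. We now estimate the four pieces of \eqref{eq:four} after applying $R$.

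We start with $I_1$, for fixed $\omega$ and $L$. If $u=(H-E-k\omega)u'$, then
\[
\eps^2R\,e^{-ik\theta}u=\eps^2R(K-E-\eps W)e^{-ik\theta}u'=O(\eps).
\]
By density, $\eps^2Re^{-ik\theta}u\to0$ for every $u\perp\ker(H-E-k\omega)$. In $I_1$ only $k=0,\pm2$ occur, and $E\pm2\omega$ are not eigenvalues. Hence
\[
R(I_1-\eps^2\Lambda_L\phi)\to0,\qquad\Lambda_L\phi:=\Pi(Dw_-+D^*w_+).
\]
Moreover $\Lambda_L\to\Lambda$ almost everywhere as $L\to\infty$. This would hold by definition if $\vartheta(t)$ were replaced by $e^{-t}$. The difference between the two cutoffs contributes, to each matrix element, the convolution of an $L^1$ spectral density with $Lq(L\,\cdot)$, where
\[
q(s)=\int_0^\infty(\vartheta(t)-e^{-t})e^{its}dt.
\]
Since $q(s)=O(\langle s\rangle^{-2})$ and $\int q=0$, this convolution tends to zero at Lebesgue points.

The term $I_2$ equals
\[
\eps\int L^{-1}\vartheta'(t/L)e^{it(E+\omega)}e^{-i\theta}\Big(\sum e^{-itE_\beta}\phi'\wedge X_tg-e^{-itH}g_c\Big)dt,
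\]
and the last bracket does not depend on $\omega$. By Minkowski's inequality, \eqref{eq:aver} and \eqref{eq:approx},
\[
\limsup_{L\to\infty}\ \sup_\eps\|RI_2\|_{L^2(I)}\leq C_1\varsigma.
\]
Here $C_1$ depends only on $\alpha$ and $I$.

For $I_3$ we compare \eqref{eq:stat} with \eqref{eq:J} and with the definition of $\cI_0$. We find $I_3=i\eps^2\cG\phi+o(\eps^2)$.

It remains to consider $I_4$; we write $r=r_j$. The map $\Xi\mapsto e^{-i\theta}\Xi\wedge F_j^\sharp$ has norm $O(\sqrt r)$ on $L^2(\T)$ and on $H^1(\T)$, hence on $H^{1/2}(\T)$. The same is true with $r^{-1}\d_\omega F_j^\sharp$ in place of $F_j^\sharp$. Thus \eqref{eq:dress2} gives
\[
P_0\rho_j'=0,\qquad N_r(\rho_j')\leq C\eps.
\]
In $\rho_j''$ we write $\Phi_j=\phi'+\Xi_j$. By \eqref{eq:dress2}, \eqref{eq:Q} and (T), where we may assume $\gamma\leq1/2$,
\[
N_r\big((1-P_0)\rho_j''\big)\leq C(\eps+r^{-1/2-\gamma}).
\]
Because of the factor $e^{-i\theta}$, the component $P_0\rho_j''$ involves only $P_-\Xi_j$. So \eqref{eq:dress1} yields $\|P_0\rho_j''\|\leq C\eps r^{-1/2}$. We apply Corollary \ref{cor:aver} to $\rho_j'$ and $(1-P_0)\rho_j''$, and the bound $\|R\|\leq\eps^{-2}$ to $P_0\rho_j''$ and $\rho_j'''$. Summing over the scales,
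\[
\|RI_4\|_{L^2_\omega}\leq C\sum_j\big(\eps\sqrt{r_j}+r_j^{-\gamma}\big)\leq C(\sqrt\sigma+L^{-\gamma}).
\]

We now let $\varsigma=1/l$, discard a set of frequencies of measure at most $1/l$, and take $L$ large and $\sigma_l$ small. In view of \eqref{eq:close} we obtain linear maps $\psi=\psi^l$ and $\rho=\rho^l$ on $\cE_\alpha$ such that
\begin{equation}\label{eq:quasi}
\begin{gathered}
(K-E)\psi(\phi)=\eps^2\Lambda\phi+i\eps^2\cG\phi+\rho(\phi),\\
\lim_{l\to\infty}\Big(\meas{R\rho(\phi)}_I+\meas{\psi(\phi)-\phi}_I\Big)=0.
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 3: the time evolution.}
By \eqref{eq:Y} and \eqref{eq:quasi}, with $c=c(t/T)$,
\[
(i\d_t-K+E)\big(\psi(c)-\cY\big)=\eps^2\big(\psi(\Lambda c)-\Lambda c\big)-\rho(c).
\]
We use Duhamel's formula. The first term on the right is estimated directly. In the second we write $\rho=(K-E-i\eps^2)R\rho$ and integrate by parts in time, noting that $\|\d_tc\|\leq\eps^2\|\Lambda\|\|\phi\|$. For $t\leq\tau T$ this gives
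\[
\|\cY(t)-c(t/T)\|\leq C(1+\tau)(1+\|\Lambda\|)\max_{\phi'}\big(\|R\rho(\phi')\|+\|\psi(\phi')-\phi'\|\big),
\]
where $\phi'$ ranges over the basis of $\cE_\alpha$. The Lemma follows from \eqref{eq:quasi}.
\end{proof}

We now include the electrons emitted earlier. For histories starting at $\alpha_0$ we put $\cI^\circ_\tau=e^{-ik(\hh)\theta}\cI_\tau$, and we let $\mathsf U(\tau)=e^{-i\tau T(K-E_0)}$ act on $L^2(\T;\cH_N)$.

\begin{lemma}\label{lemma:ind}
Let $\hh,\hh'$ start at $\alpha_0$, and let $0\leq\tau_0\leq\tau$. Let $a\in\cK_\hh(\tau_0)$ and $a'\in\cK_{\hh'}(\tau)$ depend measurably on $\omega$. Then, locally in measure on $(\omega_*,\infty)$,
\[
\big\langle\cI^\circ_\tau a',\mathsf U(\tau-\tau_0)\cI^\circ_{\tau_0}a\big\rangle\to\big\langle a',\cU(\tau,\tau_0)a\big\rangle\qquad\text{as }\eps\to0.
\]
\end{lemma}
\begin{proof}
Let $\hh$ have length $k$ and end at $\alpha=(M,E)$. We argue by induction on $M$. For $M=0$ the argument below applies with $\cG=0$, and no induction hypothesis is needed.

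All the operators involved are uniformly bounded. Approximating by simple functions of $\omega$, we may therefore assume that $a=\phi\otimes f$ does not depend on $\omega$ and that $f$ is regular. It is also enough to prove convergence on a compact interval $I\subset\cO_\alpha$.

Take $(\sigma_l,\tilde J^l)$ and $\cY^l$ from Lemma \ref{lemma:main}, and $F(t)$ from Lemma \ref{lemma:wkb}. For $\tau_0T\leq t\leq\tau T$ put
\[
\mathcal Z(t):=e^{-ik\theta}\,\cY^l(t-\tau_0T)\wedge F(t)^\sharp.
\]
We have $E_0+k\omega=E+\sum\kappa_i^2$. Hence Lemma \ref{lemma:far}, Lemma \ref{lemma:wkb}(2) and \eqref{eq:Y} give
\[
(i\d_t-K+E_0)\mathcal Z=-e^{-ik\theta}\Big(i\eps^2\,\cG c\wedge F+\cQ(\cY^l,F)\Big)+o(\eps^2),
\]
where $c=c(t/T-\tau_0)$. By \eqref{eq:Q},
\[
\|\cQ(\cY^l,F)\|\leq C\eps^2\|\cY^l-c\|+o(\eps^2),
\]
with a constant that depends on $f$ and $\omega$ but not on $l$. Note that we need no information on where the error $\cY^l-c$ is located.

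For large $l$ we have $s_k<\tau_0-2\sigma_l$ on the support of $f$. Then, at the time $t=sT$, the definitions give $e^{-ik\theta}\cG c\wedge F=\cI^\circ_sa^l_s$. The amplitude $a^l_s$ has finitely many components, along the histories $(\hh,\beta)$, equal to
\[
\exp\Big(i\sum_{i\leq k}\Theta_{i,k+1}\Big)\,\varpi_{\sigma_l}(s-s_{k+1})\,\tilde J^l_\beta c(s-\tau_0)\otimes f.
\]
Here the phases are evaluated at time $s$, and $a^l_s$ does not depend on $\eps$. Duhamel's formula and Lemma \ref{lemma:main} now yield
\begin{equation}\label{eq:duh}
\mathsf U(\tau-\tau_0)\cI^\circ_{\tau_0}a=\cI^\circ_\tau\big(c(\tau-\tau_0)\otimes f\big)+\int_{\tau_0}^\tau\mathsf U(\tau-s)\cI^\circ_sa^l_s\,ds+e^l,
\end{equation}
with $\meas{e^l}_I\to0$ as $l\to\infty$.

We take the scalar product of \eqref{eq:duh} with $\cI^\circ_\tau a'$ and let $\eps\to0$, with $l$ fixed. We apply Lemma \ref{lemma:wkb}(1) to the first term. The histories $(\hh,\beta)$ end with fewer than $M$ electrons, so for each $s$ the induction hypothesis applies to the integrand. By dominated convergence, the first two terms together converge in measure to
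\begin{equation}\label{eq:lim}
\Big\langle a',\ c(\tau-\tau_0)\otimes f+\int_{\tau_0}^\tau\cU(\tau,s)a^l_s\,ds\Big\rangle.
\end{equation}

Finally we let $l\to\infty$. The operator $\cU(\tau,s)$ is an isometry which acts separately for each value of $s_1,\xi_1,\dots,s_{k+1},\xi_{k+1}$, and $\varpi_{\sigma_l}$ is a probability density. By Jensen's inequality we may thus replace $\tilde J^l_\beta$ by $J_{\beta\alpha}$. The error in the integral is at most
\[
\sqrt\tau\,\|a\|\Big(\sum_\beta\|\tilde J^l_\beta-J_{\beta\alpha}\|^2\Big)^{1/2},
\]
which tends to zero in measure.

The phases $\Theta_{i,k+1}$ are integrals over intervals of length at most $2\sigma_l$, so they tend to zero pointwise. Furthermore $\cU_\beta(\tau,s)$ is strongly continuous in $s$. For almost every value of the variables above, the component $\beta$ of the integral therefore converges to
\[
1_{\{\tau_0<s_{k+1}<\tau\}}\,\cU_\beta(\tau,s_{k+1})J_{\beta\alpha}c(s_{k+1}-\tau_0)\otimes f.
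\]
It is dominated by a constant times $1_{\{\tau_0-2<s_{k+1}<\tau\}}\|J_{\beta\alpha}(\xi_{k+1})\|\,|f|$. This function is square integrable, and its squared norm is summable over $\beta$. By \eqref{eq:first}, the limit of \eqref{eq:lim} is $\langle a',\cU(\tau,\tau_0)a\rangle$.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem \ref{thm:wave}]
We apply Lemma \ref{lemma:ind} with $\tau_0=0$, $a=\phi_0$ and $a'=a_\hh(\tau)$. Expanding the square and using Lemma \ref{lemma:wkb}(1), we get
\begin{equation}\label{eq:floq}
\Big\|\mathsf U(\tau)\phi_0-\sum_{\hh\in\mathfrak H}\cI^\circ_\tau a_\hh(\tau)\Big\|^2\to1-\sum_{\hh\in\mathfrak H}\|a_\hh(\tau)\|^2
\end{equation}
in measure.

To remove the variable $\theta$, we write $\theta=\omega(t+s)$ with $0\leq s\leq2\pi/\omega$. For each $s$ we apply the unitary operator $U(t,t+s)$ to the function inside the norm. By \eqref{eq:howland}, the first term becomes
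\[
e^{iE_0t}U(t,s)\phi_0=e^{iE_0t}U(t,0)U(0,s)\phi_0=e^{iE_0(t+s)}\Psi(t)+O(\eps).
\]
For a regular amplitude $a\in\cK_\hh(\tau)$, Lemma \ref{lemma:wkb}(2) and \eqref{eq:Q} show that $\cI_\tau a$ is bounded in $H^1$ and that $(H_N-E_0-k(\hh)\omega)\cI_\tau a\to0$. Hence
\[
U(t,t+s)\cI_\tau a=e^{i(E_0+k(\hh)\omega)s}\cI_\tau a+o(1),
\]
and this extends to every $a$ by density. So, up to $o(1)$, the left hand side of \eqref{eq:floq} is the quantity in the statement. The last assertion of the Theorem follows from Theorem \ref{thm:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\Psi\mapsto\varrho^\eps_M$ is Lipschitz from bounded sets of $\cH_N$ into the trace class, uniformly in $\eps$. By Theorem \ref{thm:wave} we may replace $\Psi(t)$ with the finite sum over $\mathfrak H$, and let $\mathfrak H$ increase at the end. For fixed $\omega$ we may also approximate each $a_\hh(\tau)$ by a finite sum of terms $\phi\otimes f$, with $f$ regular.

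On the support of $\cF_\tau f$ all the electrons are at distance at least $cT\gg\ell_\eps$ from the origin, while $\ell_\eps\to\infty$. Therefore
\[
\binom NM^{1/2}1_M\,(\phi\wedge\cF_\tau f)=\phi\otimes\cF_\tau f+o(1)
\]
if $\phi$ has $M$ electrons, and the left hand side is $o(1)$ otherwise. We take the partial trace and use Lemma \ref{lemma:wkb}(1). The cross terms between different histories disappear, and the remaining terms are those of \eqref{eq:rho} with $M_\beta=M$ and $\hh\in\mathfrak H$. Thus
\[
\Big\|\varrho^\eps_M(\tau T)-\sum_{M_\alpha=M}\varrho_\alpha(\tau)\Big\|_1\to0
\]
in measure on $I$. This norm is at most $2$, so it also converges in $L^1(I)$.
\end{proof}

\end{document}
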